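\documentclass[prl,aps,onecolumn,amsfonts]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\begin{document}

\title{Tricritical Point of the Ising Deconfinement Transition in
One-Dimensional Feshbach Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the line of Ising transitions between molecular and
atomic plus molecular superfluids ends in one dimension. The Ising
mode couples marginally to sound, and the one-loop renormalization
group is inconclusive where their velocities coincide. We show that
the two-loop term expected to decide this case vanishes by symmetry,
and we calculate the three-loop term. The tricritical point is
asymptotically free. The velocities vanish with distance as
$\exp(-1.313\sqrt{\ln x})$, and the length at which the continuous
transition is lost has an essential singularity with exponent
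$1.026$. Both numbers are universal and are found in closed form.
Molecules have true long range order at this point and along the
critical line. We locate the tricritical point in the lattice
Hamiltonian at large filling.
\end{abstract}

\maketitle

Feshbach resonances allow cold atoms to be bound into molecules at
will. For bosons, this leads to two distinct superfluids: a molecular
condensate (MC), in which single atoms are gapped, and an atomic plus
molecular condensate (AC+MC). They differ by a broken ${\mathbb Z}_2$
symmetry \cite{Rad}. In one dimension (1D), Ejima {\em et al.}\ gave
numerical evidence that the transition is an Ising transition
alongside a free boson, with central charge $c=3/2$ and exponents
$\nu=1$, $\beta=1/8$ \cite{Ejima}. They left out the coupling between
the two sectors, and asked whether the transition can become first
order.

That coupling also arises in quantum wires and in paired Luttinger
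liquids \cite{Sitte,Huijse,Pairing}. Sitte {\em et al.}\ \cite{Sitte}
treated it with the one-loop renormalization group (RG). It flows to
zero if the Ising velocity $u$ is below the sound velocity $v$, runs
away if $u>v$, and does not flow at $u=v$. Alberton {\em et
al.}\ \cite{Alberton} identified the runaway with a first order
transition, using simulations and the divergence of the
compressibility. They argued that a two-loop term, which they did not
compute, should turn the line $u=v$ into a separatrix. They left the
nature of the resulting tricritical point as an open problem.

Here we solve this problem. The proposed two-loop term is zero, and
the leading flow requires three loops. We find this flow, extract the
tricritical scaling laws, and obtain the atomic and molecular
correlations. The method is perturbative field theory. It is
asymptotically exact because the coupling flows to zero at the
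tricritical point. We rely on Ref.~\cite{Alberton} for the statement
that the runaway ends in a first order transition.

Our starting point is the lattice model of Ref.~\cite{Ejima},
\begin{equation}
H=\sum_{i}\sum_{b=a,m}\Big[\epsilon_b n_{ib}
-t_b(b_i^\dagger b_{i+1}+{\rm H.c.})
+\frac{U_{bb}}{2}n_{ib}(n_{ib}-1)\Big]
+\sum_i\big[U_{am}n_{ia}n_{im}+g(m_i^\dagger a_i^2+{\rm H.c.})\big].
\label{H}
\end{equation}
Near the transition, molecules and atoms are represented by
$m\sim e^{i\vartheta}$ and $a\sim\sigma e^{i\vartheta/2}$, where
$\sigma$ is the Ising spin \cite{Ejima}. Let $\varphi$ be the field
dual to $\vartheta$, so that $\partial_x\varphi$ measures density
fluctuations, and let $\Psi$ be the Majorana fermion of the Ising
sector. The low energy theory, including the coupling, is
\cite{Sitte,Alberton}
\begin{equation}
{\mathcal L}=\tfrac12(\partial_\tau\varphi)^2
+\tfrac12v^2(\partial_x\varphi)^2
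+\tfrac12\bar\Psi\big(\gamma_0\partial_\tau+u\gamma_1\partial_x
+M+\lambda\,\partial_x\varphi\big)\Psi .
\label{L}
\end{equation}
The mass $M$ is the detuning from the transition at fixed density.
We stay away from Mott phases, so that vortices are irrelevant.

We first state the result. In terms of $w=\ln(u/v)$ and
$h=\lambda^2/[4\pi v(u+v)^2]$, the flow at $M=0$ and length scale
$e^\ell$ is
\begin{equation}
\frac{dh}{d\ell}=4h^2w-2h^3,\qquad
\frac{dw}{d\ell}=hw^2+\frac{28}{3}h^2w+\frac{295}{3}h^3,
\label{flow}
\end{equation}
up to terms of fourth order in $(h,w)$. The first term in each
equation is that of Ref.~\cite{Sitte}. The other three are new, and
all five are comparable on the separatrix, where $w\propto h$. There
we shall find
\begin{equation}
\V(\ell)\equiv\frac{v(\ell)}{v(0)}
=e^{-{\mathcal A}\sqrt\ell+O(\ln\ell)},\qquad
{\mathcal A}=\frac{12}{\sqrt{16\sqrt{46}-25}}\approx1.313 .
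\label{A}
\end{equation}
At a small distance $\delta$ on the runaway side, strong coupling is
reached at a length $\xi_*$ with
\begin{equation}
\ln\xi_*\propto\delta^{-\bar\nu},\qquad
\bar\nu=\frac43-\frac{25}{12\sqrt{46}}\approx1.026 .
\label{nubar}
\end{equation}
We derive the two-loop terms first, then the three-loop term, and
then turn to the consequences.

Set $u=1$ and write momenta as $q=q_x+iq_\tau=|q|e^{i\theta}$.
Throughout, $\int_q$ means $\int d^2q/\pi$. Each phonon line carries
$\int_qV(\theta)$, with
\begin{equation}
V=\frac{\kappa\cos^2\theta}{\cos^2\theta+e^{2w}\sin^2\theta}
=\sum_nV_ne^{2in\theta},\qquad
V_0=h(1+e^{-w}),\quad V_{\pm n}=h\tanh^{n-1}\frac w2\quad(n\ge1),
\end{equation}
where $\kappa=\lambda^2/4\pi uv^2=4h\cosh^2(w/2)$. We integrate out
phonons with $\mu<|q|<\Lambda$, and put
$L=\ln(\Lambda^2/\mu^2)=2\ell$. Inserting a fermion bubble multiplies
a phonon line by $V\Pi_q$, where for $|q|\gg|M|$
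\begin{equation}
\Pi_q=\ln\frac{\Lambda^2}{|q|^2}-1
-\frac{2M^2}{|q|^2}\Big(\ln\frac{|q|^2}{M^2}+1\Big)+\dots .
\label{bubble}
\end{equation}
The constant $-1$ is a convention. Another choice shifts $w$ by a
multiple of $h$ and leaves ${\mathcal A}$ and $\bar\nu$ unchanged.

The entries $ip$ and $M$ of the inverse fermion propagator become
$i(Zp-Y\bar p)$ and $M(1-N)$, and $v^2$ becomes $v^2(1-\kappa P)$.
The fermions see only the sum $M+\lambda\partial_x\varphi$. Hence
$\lambda$ renormalizes like $M$, and the coefficient of
$(\partial_\tau\varphi)^2$ is not renormalized. The new velocity is
$u=(Z-Y)/(Z+Y)$, and $\kappa$ is multiplied by
$(1-N)^2/[(Z^2-Y^2)(1-\kappa P)]$. Through two loops,
\begin{equation}
\frac{dw}{dL}=\frac\kappa2P'-2Y',\qquad
\frac{d\ln\kappa}{dL}=\kappa P'-2N'-2Z',
\label{match}
\end{equation}
where primes denote coefficients of the term linear in $L$. Terms
independent of $L$ redefine $(h,w)$ at quadratic order, which cannot
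alter the cubic terms in Eq.~(\ref{flow}).

At one loop, $N=V_0L$, $Y=V_1L$, $Z=1$ and $P=L$. At two loops, the
rainbow and crossed self-energies add to
$\frac12\int_{q_1}\int_{q_2}V(\theta_1)V(\theta_2)
(S_1+S_2)S_{12}(S_1+S_2)$. Here $S_1$, $S_2$ and $S_{12}$ are fermion
propagators at $p+q_1$, $p+q_2$ and $p+q_1+q_2$. We expand to first
order in $M$ and $p$, and use the symmetry in $q_1,q_2$ to set
$q_2=tq_1$ with $s=|t|^2<1$. The coefficients of
$\int_{q_1}|q_1|^{-2}\int_tV(\theta_1)V(\theta_2)$ are given below on
the left. Their angular averages against $V(\theta_1)V(\theta_2)$ are
on the right, up to $O(h^2w^2)$:
\begin{equation}
\begin{aligned}
N:&\quad -\frac1s-2\Big(1+\frac1s\Big){\rm Re}\frac{1+1/t}{1+\bar t}
&&\to\ -V_0^2\Big(2+\frac3s\Big)-2V_1^2\Big(s-\frac1s\Big),\\
Z:&\quad \frac{(1+1/\bar t)^2}{(1+t)^2}
&&\to\ V_0^2+V_1^2\Big(3s-4+\frac1s\Big),\\
Y:&\quad -2e^{2i\theta_1}\frac{(1+1/\bar t)(1+1/\bar t^{\,2})}{1+t}
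&&\to\ -2V_0V_1\Big(s+\frac1s\Big)-2V_1V_2\Big(s^2-s+1-\frac1s\Big).
\end{aligned}
\end{equation}
These are integrated over $\mu^2/|q_1|^2<s<1$. The $1/s$ terms
contribute only to $L^2$.

There are two further contributions. The bubble insertion adds
$-V_0^2-2V_1^2$ to $N'$ and $-2V_1(V_0+V_2)$ to $Y'$. Also, the flow
closes on $(h,w)$ only if the cutoff stays circular in the metric of
the fermions. The lower cutoff is therefore $|q-Y\bar q|>\mu$, which
replaces $L$ by $L(1-2V_1\cos2\theta)$ in the one-loop integrals.
This adds $-2V_1^2$ to $N'$ and $-V_1(V_0+V_2)$ to $Y'$. To obtain
$P$ we match the $M$ dependence of the vacuum energy, using
Eq.~(\ref{bubble}):
\begin{equation}
M^2\Big[\ln\frac{\Lambda^2}{M^2}
-2V_0\int_{\mu^2}^{\Lambda^2}\frac{dq^2}{q^2}
\Big(\ln\frac{q^2}{M^2}+1\Big)\Big]
=M_R^2\ln\frac{\mu^2}{M_R^2}+PM^2,\qquad M_R=M(1-V_0L).
\end{equation}
Altogether,
\begin{equation}
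N'=V_0-3V_0^2-5V_1^2,\quad Z'=V_0^2-\tfrac52V_1^2,\quad
Y'=V_1-4V_0V_1-\tfrac{14}3V_1V_2,\quad P'=1-4V_0 .
\label{twoloop}
\end{equation}
Equation (\ref{match}) now gives $d\ln h/dL=2hw-h^2$ and
$dw/dL=\frac12hw^2+\frac{14}3h^2w$. The term of order $h^2$ in
$dw/dL$, anticipated in Ref.~\cite{Alberton}, has cancelled.

A symmetry explains this cancellation and makes the next order
tractable. At $u=v=1$ let $z=\tau+ix$, and introduce chiral fields
with $\langle\psi\psi\rangle=C=1/z$ and $\langle JJ\rangle=B=1/z^2$,
where $J+\bar J=\sqrt{4\pi}\,\partial_x\varphi$. The interaction
contributes the weight
\begin{equation}
\exp\int_z(\lambda_+J+\lambda_-\bar J)\,\E,\qquad
\E=i\psi\bar\psi,\qquad\lambda_\pm=\sqrt h .
\end{equation}
As for other perturbations with conformal spin \cite{Spin}, it helps
to treat $\lambda_\pm$ as independent. We regulate with
$\langle\bar\psi\bar\psi\rangle=D=\Theta(|z|-r)/\bar z$. The contact
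term in $\langle J\bar J\rangle$ multiplies $\E^2=0$ and drops out.
The one-loop self-energies are $\Pi=CD$ for $J$, and
$\Sigma=BD=-\partial[\Pi+\pi\delta^2(z)]$ for $\psi$. Thus the
fermion logarithm exceeds the boson logarithm by one. The same holds
in the momentum scheme, where $Y(p)=V_1\ln(\Lambda^2/|p|^2)$ is to be
compared with Eq.~(\ref{bubble}). The two definitions of $w$
therefore agree at order $h$.

The free theory has an SO(3) symmetry \cite{Sitte}, which rotates the
holomorphic fermions defined by $J=i\psi_1\psi_2$ and $\psi=\psi_3$.
The key point is that $J\psi$ is a singlet. The $\lambda_+$ term and
the regulator preserve this symmetry, while the $\lambda_-$ term
transforms as a vector. The velocity difference couples to
$W=T_\psi-T/3$ and its conjugate, where $T$ is the stress tensor and
$T_\psi$ is its fermionic part. A weight $\exp\,y\int_z(W+\bar W)$
corresponds to $w=-2y$. Since $W$ is a tensor of rank two, generating
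it takes at least two powers of $\lambda_-$. Since it has conformal
spin two, it takes two more powers of $\lambda_+$ than of
$\lambda_-$. It first appears at order $\lambda_+^4\lambda_-^2=h^3$.

We therefore expand to second order in $\lambda_-$ about the theory
with $\lambda_+$ alone. In that theory
$\bar\partial J=-\lambda_+\partial\E$. Conformal spin allows only two
logarithmic divergences in the correlators of $J$ and $\E$, coming
from $J\E\times J\E\to2T/|z|^2$ and $J\E\times\E\to J/|z|^2$.
Raising $\ln r^2$ by $dL$ is thus compensated by
\begin{equation}
z\to z-\lambda_+^2\bar z\,dL,\qquad \E\to\E+\lambda_+J\,dL .
\label{shear}
\end{equation}
The coefficients of $W$ in the operator products have the form
\begin{equation}
\E(X)\E(0)\ni\frac{2X}{\bar X}(1+F_1\omega+F_2\omega^2+\dots)W,\qquad
J(X)\E(0)\ni2\lambda_+(Q_0+Q_1\omega+\dots)W,
\end{equation}
where $\omega=\lambda_+^2\bar X/X$. The $F_n$ and $Q_n$ are
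polynomials in $l=\ln(|X|^2/r^2)$, and the equation of motion gives
$Q_1+dQ_1/dl=-dF_1/dl$.

Contracting two factors of $\bar J$ yields the interaction
$\frac12\lambda_-^2\int_z\int_{|X|>R}\E(z+X)\E(z)/\bar X^2$. We hold
$R/r$ fixed and large. The region $|X|<R$ gives local terms, whose
$W$ component only redefines $w$ at order $h^3$. An RG step generates
$W$ in two ways. First, the new circle, drawn in the sheared
coordinate, removes a shell $d\ln|X|^2=(1+\omega)dL$. This gives
$dy=h^3(F_2+F_1)dL$. Second, the mixing in Eq.~(\ref{shear}) produces
$\lambda_-^2\lambda_+dL\int_{|X|>R}J(X)\E(0)/\bar X^2$. The integrand
is a total derivative, because
$J/\bar X^2=-\bar\partial(J/\bar X)-\lambda_+\partial(\E/\bar X)$.
The integral equals the average of
$[(X/\bar X)J(X)+\lambda_+\E(X)]\E(0)$ over $|X|=R$, and gives
$dy=2h^3(Q_1+F_1)dL$. Hence
\begin{equation}
\frac{dw}{dL}\Big|_{w=0}=-2h^3(F_2+3F_1+2Q_1).
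\label{three}
\end{equation}

To find $F_1$ and $F_2$ we use SO(3) once more. Write
$J=i\partial\chi$, so that $\psi_1+i\psi_2\propto e^{i\chi}$. By the
Wigner--Eckart theorem we may replace $\psi$ by $e^{i\chi}$ in both
external operators $\E$, and $W$ by $e^{2i\chi}$. Projecting with
$e^{-2i\chi}$ at infinity gives a factor $X$, and shifts $J$ to
${\mathcal J}=J+j$ with $j=1/z+1/(z-X)$. Setting $X=1$,
\begin{equation}
1+F_1\lambda_+^2+F_2\lambda_+^4+\dots
=\frac{\langle\bar\psi(1)\bar\psi(0)\,
e^{\lambda_+\int{\mathcal J}\E}\rangle}
{\langle e^{\lambda_+\int J\E}\rangle}.
\end{equation}
The fermions give an open line
$D+\lambda_+^2D{\mathcal J}C{\mathcal J}D+\dots$, multiplied by the
closed loops
$\exp[\frac12{\rm Tr}\ln(1-\lambda_+^2{\mathcal J}C{\mathcal J}D)]$.

The integrals can be done by hand. Let $\eta=1-z$, $l_0=\ln|z|^2$,
$l_1=\ln|\eta|^2$, and let $*$ denote convolution with measure
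$d^2z/\pi$. Then $C*$, $D*$ and $B*$ act as $\bar\partial^{-1}$,
$\partial^{-1}$ and $-\partial\bar\partial^{-1}$. Conditionally
convergent integrals are taken with circular cutoffs. The complex
beta integral states that the functions
$E_{p,q}=z^p\bar z^q\,\Gamma(-p)/\Gamma(1+q)$ obey
$E_{p,q}*E_{p',q'}=E_{p+p'+1,q+q'+1}$. Differentiating in the
exponents produces logarithms. The most frequently used cases are in
Table~\ref{tab}.

\begin{table}[h]
\caption{Integrals $\int_z$ of the row entry times the column entry,
with $\zeta_3=\zeta(3)$. Other denominators follow from partial
fractions and $z\leftrightarrow\eta$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{c|cccccccc}
&$1$&$l_0$&$l_1$&$l_0^2$&$l_0l_1$&$l_1^2$&$l_0^2l_1$&$l_0l_1^2$\\ \hline
$1/(z\eta)$&$1$&$-1$&$-1$&$2$&$2$&$2$&$4\zeta_3-6$&$4\zeta_3-6$\\
$1/z^2$&$0$&$0$&$-1$&$0$&$0$&$2$&$-2$&$-2$\\
$1/z^3$&$0$&$0$&$-1/2$&$0$&$1/4$&$2$&$-3/4$&$-1$
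\end{tabular}
\end{ruledtabular}
\end{table}

We also need the single-valued function
\begin{equation}
\Phi=D*\frac{l_0}{z\eta}
=\tfrac12l_0^2-l_0\ln\eta-{\rm Li}_2(z)+{\rm Li}_2(\bar z).
\end{equation}
Integration by parts in $z$ removes $\Phi$ from every integral below
except $\int_z\Phi\,l_1/(z\eta)=-2\zeta_3$. That value follows by
parts in $\bar z$, from $\bar\partial\Phi=(l_0-l_1)/\bar z$ and
$l_1/(z\eta)=-\bar\partial[\bar\eta(l_1-1)/(z\eta)+1/z]$.

At order $\lambda_+^2$, define $f=C*(jD)=jl_0+l/z$ and
$e=jf+(BC)*D=jf-1/(2z^2)$. The open line is
\begin{equation}
D*e=-\frac{l_0+l+1/2}{z}+\frac{l_0}{\eta}+(1+l)(l_1-l_0)-2\Phi,
\end{equation}
averaged over $|\eta|=r$. This equals $-\frac32-2l-l^2$. The closed
loop is $-\bar\partial^{-2}\Pi=1-l$. Therefore
\begin{equation}
F_1=-\tfrac12-3l-l^2,\qquad Q_1=1+2l .
\label{F1}
\end{equation}

At order $\lambda_+^4$ we need only the constant term, so we put
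$l=0$. Label the vertices of the open line $1,\dots,4$. With
$K=\bar z(l_0-1)$ and $k,n\in\{0,1\}$, partial fractions give
\begin{align}
\Sigma*f&=\frac{l_0^2-l_0-1}{z^2}+\frac{l_0+1}{z\eta}
+\frac{l_0^2-\Phi}{\eta^2},\\
(CjD)(z_1,z_3)&=\sum_k\frac{\ln|z_{13}|^2-l_k(z_3)}{z_1-k},
\label{CjD}\\
(CjDjC)(z_1,z_4)&=\sum_{k,n}
\frac{K(z_{14})-K(z_1-n)-K(k-z_4)+K(k-n)}{(z_1-k)(z_4-n)}.
\label{CjDjC}
\end{align}
The diagrams fall into eight classes. In $d_1$, no pair of vertices
other than $(12)$ or $(34)$ is joined by $B$. In $d_2$ only $(23)$ is
joined, in $d_3$ only $(13)$ or only $(24)$, and in $d_4$ only
$(14)$. In $d_5$, one $j$ on the two-vertex line is replaced by
$B*\Pi*j$. Using Eq.~(\ref{CjD}) for $d_3$ and Eq.~(\ref{CjDjC}) for
$d_4$, together with $Bl_0=C*\Sigma$ and $BK=C*\Sigma*C$, we find
\begin{equation}
\begin{aligned}
d_1&=\int_z e(\eta)\,(D*e)(z)&&=-\tfrac94-8\zeta_3,\\
d_2&=\int_z jl_1\,(\Sigma*f)&&=-1+2\zeta_3,\\
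d_3&=2d_2+2\int_z jl_0\Big[\frac{l_0l_1}{z^2}+\frac{l_0}{z\eta}
+\frac{l_1^2-l_1}{\eta^2}\Big]&&=-\tfrac{19}2+4\zeta_3,\\
d_4&=d_2+2\int_z\frac{j}{\bar\eta}\Big[K(z)\,\partial\frac{l_0}{z}
+K(\eta)\,\partial\frac{l_0}{\eta}\Big]
+\int_z\frac1{z\bar\eta}\,\partial\frac{l_0}{\eta}&&=-10+10\zeta_3,\\
d_5&=2\int_z\frac{jl_1}{\bar z}\Big[\frac{\bar z(l_0-2)}{z^2}
-\frac{\bar\eta(l_1-2)}{\eta^2}\Big]&&=-1-8\zeta_3.
\end{aligned}
\end{equation}
The two integrals in $d_4$ equal $4\zeta_3-\frac72$ and $-2$.

Class $d_6$ is the two-loop self-energy of $\bar\psi$, without $j$.
The rainbow, bubble and crossed diagrams give
$[(l_0-1)+(2l_0-5)+3]\,\bar z/z^4$. Applying $\partial^{-2}$ yields
$d_6=-\frac1{12}$.

Class $d_7$ contains the connected closed diagrams. Those with two
factors of $j$ equal $-\bar\partial^{-2}$ of the first correction to
$\langle\E\E\rangle$. The two self-energies, the bubble chain and the
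vertex correction contribute
$[\frac12+(l_0-1)+(l_0^2-2l_0)-2]/z^2$ to this correlator, which
gives $-\frac54$. With four factors of $j$ we have
$-\frac14{\rm Tr}(jCjD)^2$. By Eq.~(\ref{CjD}) the trace is
\begin{equation}
\int_z j^2\,(l_0^2*j^2)
-4\int_z j^2l_0\Big(1-\frac{\bar z}{z}-\bar zl_0-\bar\eta l_1\Big)
+2\Big(\int_z\frac{jl_0}{z}\Big)^2=7-13+2,
\end{equation}
where the bracket in the middle term is $l_0*(j/z)$. Thus
$d_7=-\frac54+1=-\frac14$. Finally, products of the lower order
diagrams give $d_8=-\frac32+\frac12=-1$.

In the sum $\zeta_3$ cancels, and $F_2(0)=-301/12$. Equations
(\ref{three}) and (\ref{F1}) give $dw/dL=\frac{295}6h^3$ at $w=0$,
which completes Eq.~(\ref{flow}). As a check, restoring $l$ adds to
$d_1,\dots,d_8$ the terms
\begin{equation}
l^2-l,\quad 4l^2-6l-l^3,\quad l,\quad 0,\quad 10l-3l^2,\quad
\tfrac12l,\quad 2l-\tfrac12l^2,\quad l^3+\tfrac32l^2-\tfrac32l .
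\end{equation}
They sum to $5l+3l^2$, so Eq.~(\ref{three}) is independent of $l$, as
it must be.

We now solve the flow. In terms of $\varrho=w/h$,
\begin{equation}
\frac1{h^2}\frac{d\ln h}{d\ell}=4\varrho-2+O(h),\qquad
\frac1{h^2}\frac{d\varrho}{d\ell}
=-3(\varrho-\varrho_-)(\varrho-\varrho_+)+O(h),\qquad
\varrho_\pm=\frac{17\pm8\sqrt{46}}9 .
\end{equation}
In the time $\int h^2d\ell$, the point $(h,\varrho)=(0,\varrho_-)$ is
a hyperbolic saddle. Its eigenvalues are $16\sqrt{46}/3$ and
$-2\Omega$, where $\Omega=1-2\varrho_-=(16\sqrt{46}-25)/9$. Higher
loops cannot change them. Its stable manifold,
$w=\varrho_-h+O(h^2)$, is the separatrix. Below it,
$\varrho\to-\infty$ and we recover the weak coupling flow of
Ref.~\cite{Sitte}, for which $-\ln\V\propto\ell^{1/5}$ with a
nonuniversal coefficient. Above it, $\varrho\to\varrho_+$ and $h$
grows.

On the separatrix, $h=(4\Omega\ell)^{-1/2}+O(1/\ell)$. The
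tricritical point is therefore the free $c=3/2$ theory, approached
along a different trajectory from the rest of the critical line.
Integrating $d\ln v/d\ell=-4h+O(h^2)$ gives Eq.~(\ref{A}), with
${\mathcal A}=4/\sqrt\Omega$. A deviation $\delta$ from the
separatrix grows as $\delta\,\ell^{4\sqrt{46}/(3\Omega)}$, and
becomes of order one at $\ell_*\propto\delta^{-\bar\nu}$ with
$\bar\nu=3\Omega/(4\sqrt{46})$. Since Eq.~(\ref{flow}) is
homogeneous, the subsequent runaway takes a further time of order
$h(\ell_*)^{-2}\propto\ell_*$. This gives Eq.~(\ref{nubar}).

Let us turn to observables, working up to powers of $\ell$. The
specific heat obeys ${\mathcal C}/T\sim1/\V$ at $\ell=\ln(1/T)$
\cite{Sitte}, and the compressibility grows as $\V^{-2}$. At the
tricritical point, then,
${\mathcal C}/T\sim\exp[{\mathcal A}\sqrt{\ln(1/T)}]$. By
Eq.~(\ref{twoloop}), $d\ln(M/u)/dL=-h$ at leading order, so the
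running $M/u$ is proportional to $\V^{1/2}$. Phonon exchange between
distinct points has zero angular average, so $\sigma$ acquires no
anomalous dimension at order $h$. Its correlator feels only the
area-preserving shear (\ref{shear}) and its conjugate, which together
stretch $x$ to $x\V^{-1/2}$. The correlation length and order
parameter at fixed density are thus
\begin{equation}
\xi^{-1}\sim|M|\,\V^{1/2},\qquad
\langle\sigma\rangle\sim(|M|\,\V)^{1/8},\qquad \ell=\ln(1/|M|).
\end{equation}
The exponents measured in Ref.~\cite{Ejima} survive up to and
including the tricritical point. There the corrections to them are
universal.

The correlations at $M=0$ change more strongly. The exponent of the
molecular correlator is $\nu_m=v/2\pi\rho_s$. The stiffness $\rho_s$
is fixed by the coefficient of $(\partial_\tau\varphi)^2$ and does
not flow, so $\nu_m(\ell)=\nu_m(0)\V(\ell)$. Every correction to the
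dimension of $e^{i\vartheta}$ has at least two phonon lines attached
to this operator, and so carries a factor of $\nu_m$. Hence
$\ln\langle m^\dagger(x)m(0)\rangle
=-\int^{\ln x}\nu_m(\ell)[1+O(h)]\,d\ell+O(1)$. The integral
converges, both on the critical line and at the tricritical point, and
\begin{equation}
\lim_{x\to\infty}\langle m^\dagger(x)m(0)\rangle>0,\qquad
\langle a^\dagger(x)a(0)\rangle\sim x^{-1/4}\,\V(\ln x)^{1/8}.
\end{equation}
The decoupled theory would give $x^{-\nu_m}$ and $x^{-(1+\nu_m)/4}$.
The molecules thus condense on the phase boundary, although they do
not in either phase. The bound that excludes condensation in 1D
assumes a finite compressibility \cite{PS}, and does not apply.
Ordering of this kind was proposed by Nahum at a different
transition, where the density is the critical field
\cite{Nahum,LRO}. That transition requires particle-hole symmetry or
a second tuning parameter. Here one parameter suffices.

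It remains to show that the Hamiltonian (\ref{H}) reaches the
tricritical point at weak coupling. Take a large molecular filling
$\rho_m$, with $U_{mm}$, $U_{am}$ and $g^2$ proportional to
$1/\rho_m$. Bogoliubov theory gives $v^2=2t_m\rho_mU_{mm}$ and a
density fluctuation $\sqrt{2t_m\rho_m}\,\partial_x\varphi$. Since
$\partial M/\partial\rho_m=O(1/\rho_m)$, both $h$ and $\nu_m$ are
$O(1/\rho_m)$. After absorbing the molecular phase, the on-site
atomic Hamiltonian is, up to a constant,
\begin{equation}
\tfrac12U_{aa}(a^{\dagger2}-\alpha^2)(a^2-\alpha^2)
+\tilde\epsilon\,a^\dagger a,\qquad
\alpha^2=2|g|\sqrt{\rho_m}/U_{aa},
\end{equation}
where $\tilde\epsilon$ is the effective detuning. For
$t_a,|\tilde\epsilon|\ll U_{aa}$ at fixed $\alpha$, each site reduces
to the even and odd combinations of the coherent states
$|{\pm\alpha}\rangle$, as in parametrically driven resonator arrays
\cite{Rota}. In this doublet
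$a=\alpha(\sqrt{\tanh\alpha^2}\,S^++\sqrt{\coth\alpha^2}\,S^-)$. The
atoms form an XY chain in a transverse field, with spectrum
\begin{equation}
E_k^2=4\alpha^4\left[
\frac{(\tilde\epsilon-2t_a\cosh2\alpha^2\,\cos k)^2}
{\sinh^22\alpha^2}+4t_a^2\sin^2k\right].
\end{equation}
It is critical at $\tilde\epsilon=2t_a\cosh2\alpha^2$, with
$u=4t_a\alpha^2$. For generic parameters $\lambda\ne0$, and to
leading order in $1/\rho_m$ and $t_a/U_{aa}$ the tricritical point
lies at
\begin{equation}
32\,t_a^2g^2=t_mU_{mm}U_{aa}^2 .
\end{equation}
The transition is continuous for weaker Feshbach coupling, and the
flow runs away for stronger coupling.

In conclusion, we have found the complete leading RG flow for an
Ising mode coupled to sound of nearly equal velocity. It fixes the
tricritical scaling of the MC to AC+MC transition, and of the other
systems described by Eq.~(\ref{L}). The flow is slow, so these
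asymptotic laws will be hard to see directly in simulations. Testing
Eq.~(\ref{flow}) through the size dependence of the two velocities
may be more practical. An analytic description of the strong coupling
end of the runaway remains open.

\end{document}
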